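\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=17cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Kar}{\mathsf{Kar}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\Eu}{\mathsf{Eu}}
\newcommand{\Tvs}{2\mathsf{Vect}}
\newcommand{\fvs}{\mathsf{FinVect}}
\newcommand{\DW}{\operatorname{DW}}
\newcommand{\Aut}{\operatorname{Aut}}
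\newcommand{\End}{\operatorname{End}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
\textbf{\LARGE Dimensional Reduction, Higher Orbifolds and\\[0.5ex] Indecomposable Topological Field Theories}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We decompose the dimensional reduction of a topological orbifold theory into indecomposable field theories. Up to an Euler theory, each summand is identified as an orbifold by an explicit subquotient of the symmetry of the reduced theory. The symmetry can be any $\pi$-finite space, the theory can be extended to any codimension, and no semisimplicity is assumed. This generalizes and refines a formula of M\"uller and Woike. As applications, we decompose the reductions of twisted higher Dijkgraaf-Witten theories and prove the decomposition conjecture of Pantev-Robbins-Sharpe-Vandermeulen for topological field theories.
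\end{abstract}

\tableofcontents

\section{Introduction}
This article describes how the dimensional reduction of a topological orbifold theory breaks into indecomposable pieces.

Let $G$ be a finite group. To a once-extended $G$-equivariant topological field theory $Z$ with values in the bicategory $\Tvs$ of 2-vector spaces, Schweigert and Woike \cite{swpar,extofk} attach an ordinary theory, the orbifold $Z/G$. Suppose that $Z$ has dimension $n+r$ and that $T$ is a closed oriented $r$-manifold, and write $\Red_TE=E(-\times T)$. M\"uller and Woike \cite{mw} proved that
\begin{equation}\label{eqmw}
\Red_T\frac ZG\ \cong\ \bigoplus_{[P]}\frac{(\Red_TZ)^P}{\Aut(P)}\ ,
\end{equation}
where $P$ runs through the $G$-bundles on $T$ up to isomorphism. From this they deduced a conjecture of Qiu and Wang \cite{qw}.

Formula \eqref{eqmw} leaves three things open. It stops in codimension two, while the closing remark of \cite{mw} calls for a version that reaches the point. It treats groups, but not finite higher groups, i.e.\ $\pi$-finite target spaces $X$ in place of $BG$. Finally, it does not tell us whether or how its summands split further. For higher groups this last question is the essential one: the literal analogue of \eqref{eqmw} can have summands that vanish, and it can have a single summand although the theory is decomposable (Example~\ref{excy}).

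We settle all three. The reduction $\Red_TZ$ of a theory with target space $X$ has the mapping space $X^T$ as its target space. Our summands are indexed by \emph{sectors} $\sigma=(P,\varepsilon,\rho)$. Here $P$ is a map $T\to X$, and $\varepsilon$ is a primitive idempotent of the algebra $Z(\Sph^{n-1}\times T,P)$ on which $\pi_n(X^T,P)$ acts trivially. The classes in $\pi_{n-1}(X^T,P)$ that carry an invertible point operator in the block $\varepsilon$ form a group $K$. These operators determine a twisted group algebra of $K$, and $\rho$ is a simple module over it. The sectors form a finite covering of $X^T$. Let $\bar Y_\sigma$ be the component of $\sigma$ in this covering, with $K$ and all homotopy groups of degree $\ge n$ killed.
\\[2ex]
\noindent\textbf{Theorem~\ref{thmmain}.} {\slshape Let $X$ be a $\pi$-finite space, $T$ a closed oriented $r$-manifold and $n\ge2$. Let $Z$ be an $(n+r)$-dimensional theory with target space $X$, extended to any codimension. Then
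\[
\Red_T\frac ZX\ \cong\ \bigoplus_{\substack{\text{isomorphism classes}\\ \text{of sectors }\sigma}}\Eu_{\lambda_\sigma}\otimes\frac{Z_\sigma}{\bar Y_\sigma}\ .
\]
Here $\Eu_{\lambda_\sigma}$ is an Euler theory, and $Z_\sigma$ is a descent to $\bar Y_\sigma$ of the summand of $\Red_TZ$ cut out by $\varepsilon$, twisted by a 2-cocycle if $n=2$. Every summand on the right is indecomposable, and this is the only decomposition with that property.}
\\[2ex]
The theory may take values in any complex linear symmetric monoidal higher category with finite-dimensional spaces of top morphisms. If that category lacks the sums needed to form orbifolds, we adjoin them (Proposition~\ref{proptarget}). The cobordism hypothesis is not used. The numbers $\lambda_\sigma$ are explicit, except that for $n=2$ we determine them only up to a sign, which closed surfaces do not see. The statement already has content when $T$ is a point.

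We give three consequences. Corollary~\ref{corgroup} says, for $n\ge3$, exactly when the summands in \eqref{eqmw} are indecomposable. Theorem~\ref{thmdw} decomposes the reductions of twisted higher Dijkgraaf-Witten theories; in dimension three the summands are, up to Euler theories, Dijkgraaf-Witten theories of ordinary finite groups. Corollary~\ref{cortrivial} proves, for topological theories, the decomposition conjecture for 2-group orbifolds \cite[(4.3)]{prsv} and its analogues in higher dimensions.

Sawin \cite{sawin} decomposed non-extended theories by the idempotents of their sphere algebra. In dimension two, our result is a form of Clifford theory. There it goes back to the decomposition of orbifolds found by Hellerman, Henriques, Pantev, Sharpe and Ando \cite{hhpsa}, see also \cite{rsv}, and to Turaev's theory of crossed algebras \cite{turaev}. The higher-dimensional conjectures are in \cite{prsv,ps}, where they are supported by computations of partition functions and operator spectra. Their interplay with circle reduction is studied in \cite{sz}, and the Euler factors are known in physics as dilaton shifts \cite{dilaton}.

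To state the theorem beyond codimension two, we need the finite path integral proposed by Freed, Hopkins, Lurie and Teleman \cite{fhlt}. Its source category was constructed by Haugseng \cite{spans}. Harpaz \cite{harpaz} treated the one-dimensional case, and Faria Martins and Porter \cite{fmp} constructed the once-extended theory of a $\pi$-finite space. Section~\ref{secorb} builds the linear version that we use as a tool. The decomposition itself rests on three results in Section~\ref{seclocal}. Each turns identities between point operators into an equivalence of theories in all codimensions.

\section{Equivariant field theories and orbifolds in any codimension}\label{secorb}
All limits and fibers are homotopical, and \emph{monoidal} means symmetric monoidal. A space $S$ is \emph{$\pi$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all of them finite. For a locally constant function $\varphi$ from such a space to a vector space, put
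\[
\int_S\varphi=\sum_{[x]\in\pi_0S}\varphi(x)\prod_{j\ge1}|\pi_j(S,x)|^{(-1)^j}\ ,\qquad |S|=\int_S1\ .
\]
By the long exact homotopy sequence, this integral satisfies Fubini's theorem for any map of $\pi$-finite spaces. Sections of local systems are always locally constant.

\subsection{Equivariant field theories}
Fix the codimension $k\ge1$. A \emph{flagged category} is a presheaf of spaces on Joyal's category $\Theta_k$ that satisfies the Segal condition, or equivalently a $k$-fold Segal space \cite{rezk,theta}. Each $\theta\in\Theta_k$ is the free strict $k$-category on a globular set $G_\theta$ of \emph{generating cells}. Every map in $\Theta_k$ factors uniquely as an active map followed by an inert one, and the free flagged category on a globular space $H$ is \cite[Section~3]{theta}
\begin{equation}\label{eqfree}
\theta\ \longmapsto\coprod_{\theta\to\theta'\text{ active}}\operatorname{Map}(G_{\theta'},H)\ .
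\end{equation}

We call $k$-cells \emph{top cells} and the others \emph{lower cells}. The \emph{faces} of a cell are its iterated sources and targets. We write $\circ_i$ for composition along $i$-cells and $1_f$ for the identity top cell of $f$. A \emph{$j$-boundary} $b$ is a parallel pair of $(j-1)$-cells; there is a unique $0$-boundary. The cells of $\cA$ with boundary $b$ are the objects of a flagged $(k-j)$-category $\cA(b)$. A map $h:\cA\to\cB$ is \emph{surjective on $j$-cells} if $\cA(b)\to\cB(hb)$ is $\pi_0$-surjective on objects for every $j$-boundary $b$.

We call Rezk complete flagged categories \emph{univalent}. Completion preserves finite products. It inverts exactly the \emph{weak equivalences}: the maps for which every $\cA(b)\to\cB(hb)$ is essentially surjective, and an equivalence of spaces when $b$ is a $k$-boundary \cite{rezk,gh}. Hence monoidal maps into a univalent category extend uniquely along monoidal weak equivalences.

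Let $\cA^\flat$ be the flagged category with the lower cells of $\cA$ and a unique top cell for each $k$-boundary. We call $\cD$ \emph{linear} if its spaces of top cells with given boundary are discrete and form a local system of finite-dimensional complex vector spaces, and all $\circ_i$ are bilinear. In the monoidal case, $\otimes$ has to be bilinear too. This is iterated enrichment in vector spaces, so completions of linear categories are linear \cite{gh}. The initial linear monoidal category $\uC$ has one cell in each lower dimension, and $\CC$ as its top cells.

\begin{remark}\label{remstrict}
By descent for presheaves, a map $\cD\to\cB$ of flagged categories with discrete fibers is the same as a system of \emph{strict} $k$-categories $x^*\cD\to\theta$, one for each $x:\theta\to\cB$, compatible with pullback. Thus such a $\cD$ is specified as in strict category theory, by locally constant data on cells that satisfy equations. The same holds for a monoidal structure on $\cD$ over one on $\cB$, and for a lift of a map $\cA\to\cB$ to $\cD$. We use this throughout, in particular for $\cD\to\cD^\flat$ with $\cD$ linear.
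\end{remark}

\begin{lemma}\label{lemext}
Let $h:\cA\to\cB$ and $\Phi:\cA\to\cC$ be monoidal maps, with $h$ surjective on lower cells and $\cC$ linear and univalent.
\begin{enumerate}
\item[(a)] Suppose that for the $k$-boundaries $b$ of $\cA$ we are given maps $\pi_0\cB(hb)\to\cC(\Phi b)$ that are locally constant in $b$, extend $\Phi$, and respect all $\circ_i$ and $\otimes$. Then they are induced by a unique monoidal factorization $\Phi\simeq\bar\Phi h$.
\item[(b)] Suppose that $h$ is also surjective on top cells and has a monoidal section $s$. If $\Phi$ agrees on parallel top cells with homotopic images under $h$, then $\Phi\simeq\Phi sh$.
\end{enumerate}
\end{lemma}

\begin{proof}
The data in (a) are precisely an extension of $\Phi$ to $\cA^\flat\times_{\cB^\flat}\cB$. The projection of this category to $\cB$ is a weak equivalence, which proves (a). The hypotheses of (b) provide such data, and then $\bar\Phi\simeq\bar\Phi hs\simeq\Phi s$.
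\end{proof}

For $n\ge k$ and a space $Y$, let $Y\text{-}\Cob_n$ be the monoidal flagged category whose $j$-cells are compact oriented $(n-k+j)$-dimensional bordisms with corners, equipped with a map to $Y$ \cite{lurie,cs}.

\begin{definition}
An \emph{$n$-dimensional $Y$-theory} with values in a univalent linear monoidal category $\cC$ is a monoidal map $Y\text{-}\Cob_n\to\cC$. If $Y$ is a point, we just say \emph{theory}. Equivalence of theories is denoted by $\cong$.
\end{definition}

For $k=n$ these theories are fully extended. For $k=2$, $Y=BG$ and $\cC=\Tvs$ they are the theories of \cite{extofk,mw}. We often suppress pullbacks of theories along maps of spaces.

\subsection{Families, kernels and idempotents}
A map $\cA\to\cB$ of presheaves on $\Theta_k$ is a \emph{family} if its fibers $\cA_x$, for $x\in\cB(\theta)$, have three properties. They are $\pi$-finite; active maps induce equivalences between them; and $\cA_x$ is the limit of the fibers over the generating cells of $x$. Families are closed under pullback, composition and products. A \emph{monoidal family} is a family that is a monoidal map with cartesian multiplication and unit squares.

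A map $q:Y\to\bar Y$ with $\pi$-finite fibers gives a monoidal family $Y\text{-}\Cob_n\to\bar Y\text{-}\Cob_n$. Indeed, the fiber over a pasting diagram is the space of lifts along $q$ on the glued manifold, and this manifold is the homotopy colimit of its pieces.

\begin{lemma}\label{lemfam}
For a flagged category $\cD$, there is a flagged category $\Fam\,\cD$ such that maps $\cB\to\Fam\,\cD$ classify families $\cA\to\cB$ with a map $\cA\to\cD$. If $\cD$ is monoidal, then so is $\Fam\,\cD$, and monoidal maps classify monoidal data.
\end{lemma}

\begin{proof}
Being a family can be checked after pullback to representables. By descent, the functor to be represented therefore takes colimits to limits, so it is represented by a presheaf.

Let $H\to G_\theta$ be a map from a $\pi$-finite globular space. By \eqref{eqfree}, the free flagged category on $H$ is a family over $\theta$: its fiber over $\theta'\to\theta$ is the space of sections of $H$ over the inert part of this map. By the defining properties, every family over $\theta$ arises in this way from its restriction to $G_\theta$. So $(\Fam\,\cD)(\theta)$ is the space of $\pi$-finite globular spaces over $G_\theta\times\cD$. This satisfies the Segal condition by descent.

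Finally, $(\cA\to\cB)\mapsto\cA$ is a monoidal functor on the category of families and cartesian squares. Its right adjoint sends $\cD$ to the universal family over $\Fam\,\cD$. Hence the adjunction passes to commutative monoids.
\end{proof}

As in \cite{lurie,spans}, a cell $f$ of $\Fam\,\cD$ is thus an iterated span of $\pi$-finite spaces labeled by cells of $\cD$. Denote its apex by $S_f$. For a boundary $b=(f,g)$, put $Q_b=S_f\times_{Q_{\partial f}}S_g$, starting with a point for the $0$-boundary. Each $x\in Q_b$ determines a boundary $b_x$ in $\cD$. A cell with boundary $b$ is a $\pi$-finite space $S\to Q_b$ whose fibers $S_x$ are labeled by objects of $\cD(b_x)$.

For a top cell, the labels $\alpha$ are vectors. Its \emph{kernel} is the section $\kappa(x)=\int_{S_x}\alpha$ over $Q_b$. Every section is a kernel, as we see by taking $S=Q_b$. By Fubini's theorem, the composite of two top cells along an $i$-cell $a$ has the kernel
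\begin{equation}\label{eqcomp}
z\ \longmapsto\int_{(x,x')\in(Q_b\times_{S_a}Q_{b'})_z}\kappa(x)\circ_i\kappa'(x')\ .
\end{equation}
The kernel of a tensor product is the tensor product of the kernels. Identifying top cells with equal kernels therefore gives a linear category $\Mat\,\cD$, monoidal if $\cD$ is. Passing to fibers over $Q_b$ gives equivalences
\begin{equation}\label{eqhom}
(\Mat\,\cD)(b)\simeq\lim_{x\in Q_b}\Mat(\cD(b_x))\ ,
\end{equation}
where $\Mat\,V=V$ for a vector space $V$.

Next we define $\Kar\,\cD$, with discrete fibers over $\cD^\flat$. A lower cell is a cell $f$ of $\cD$ with an idempotent top cell $e_f$ parallel to $1_f$, and the same data for all faces of $f$. A top cell is a top cell of $\cD$ with such data on its faces. Each of these idempotents and top cells must be unchanged under $\circ_i$-composition with the idempotent of either of its $i$-dimensional faces. Compositions and tensor products are those of $\cD$, and the identity top cell of $(f,e_f)$ is $e_f$. The axioms follow from the interchange law.

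A \emph{semifunctor} $\cA\to\cD$ is a monoidal map $\cA\to\cD^\flat$ with a locally constant lift $\Phi$ of top cells. The lift must preserve $\circ_i$, $\otimes$ and the identity of the unit, but need not preserve other identities. It defines a monoidal map $\cA\to\Kar\,\cD$ by $e_f=\Phi(1_f)$.

One-point spans and identity idempotents give maps $\eta:\cD\to\Mat\,\cD$ and $\eta:\cD\to\Kar\,\cD$, both bijective on top cells. Composition of families gives $\mu:\Mat\,\Mat\,\cD\to\Mat\,\cD$, which is well defined by Fubini's theorem. Keeping the second idempotent gives $\mu:\Kar\,\Kar\,\cD\to\Kar\,\cD$. Both maps $\mu$ are bijective on top cells. They are also surjective on lower cells: take $Q_b$ as the outer apex, or use the same idempotent twice. So they are weak equivalences.

\begin{definition}
A \emph{target} is a univalent linear monoidal category $\cC$ for which $\cC\to\Mat\,\cC$ and $\cC\to\Kar\,\cC$ are weak equivalences.
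\end{definition}

We say that $\cC$ \emph{has $\pi$-finite colimits} if every diagram $L$ in $\cC$ indexed by a $\pi$-finite space $S$ has a cocone, with vertex $c$, such that $\cC(c,d)\simeq\lim_{S}\cC(L_x,d)$ for all $d$. For $k>1$ we also require, recursively, that all $\cC(c,d)$ have $\pi$-finite colimits.

\begin{proposition}\label{proptarget}
\begin{enumerate}
\item[(a)] For $\cC$ univalent and linear, $\cC\to\Mat\,\cC$ is a weak equivalence if and only if $\cC$ has $\pi$-finite colimits.
\item[(b)] Every linear monoidal category has a linear monoidal map to a target that is bijective on top cells.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(\cC_t)_{t\in U}$ be a diagram of univalent linear categories with $\pi$-finite colimits, indexed by a $\pi$-finite space. We show by induction on $k\ge0$ that $\lim\cC_t\to\lim\Mat\,\cC_t$ is a weak equivalence. For $k=0$ there is nothing to prove. An object on the right is a labeled space $\xi=(S\to U,L)$. By \eqref{eqhom} and the induction hypothesis,
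\begin{equation}\label{eqtight}
\lim_{S\times_US'}\cC_t(L_x,L'_{x'})\longrightarrow\operatorname{Hom}(\xi,\xi')
\end{equation}
is a weak equivalence. For $S=S'=U$ this gives full faithfulness. Now let $c_t$ be the colimit of $L$ over $S_t$. The cocones define a morphism $\xi\to(U,c)$ with apex $S$. Under \eqref{eqtight}, precomposition with it is the restriction map
\[
\lim_{S'}\cC_t(c_t,L'_{x'})\longrightarrow\lim_{S\times_US'}\cC_t(L_x,L'_{x'})\ ,
\]
which is an equivalence. By the Yoneda lemma, $\xi$ is equivalent to $(U,c)$.

Conversely, let $\cC\to\Mat\,\cC$ be a weak equivalence. By induction, all $\cC(c,d)$ have $\pi$-finite colimits, so \eqref{eqtight} holds with $U$ a point. An equivalence from $(S,L)$ to an object of $\cC$ is then a cocone, and the same computation shows that it is a colimit.

(b) Let $\cC_0$ be the completion of the given category. Let $\cC_{i+1}$ be the completion of $\mathsf L\cC_i$, where $\mathsf L$ is alternately $\Mat$ and $\Kar$, and let $\cC$ be the colimit. Consider a lower cell $\xi$ of $\mathsf L\cC$ with boundary in $\cC$. The spaces of cells of the $\cC_i$ are $k$-truncated, and $\pi$-finite spaces have finite skeleta. So $\xi$ comes from some $\mathsf L\cC_i$ whose completion is $\cC_{i+1}$. The cells $(\mathsf L\eta)\xi$ and $\eta\xi$ of $\mathsf{LL}\cC_i$ have the same image under the weak equivalence $\mu$, so they are equivalent. Their images in $\mathsf L\cC$ are $\xi$ and a cell of $\cC$.
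\end{proof}

The category $\fvs$ is a target for $k=1$, and $\Tvs$ is a target for $k=2$. Indeed, idempotents split in both, and coinvariants of finite groups exist in any 2-vector space. The limit of a diagram in $\Tvs$ over a connected $\pi$-finite space is obtained by taking the summand on which $\pi_2$ acts trivially, and then homotopy fixed points under $\pi_1$. This is a 2-vector space \cite{swpar}, and colimits exist by duality. For $k\le2$, the part of $\Mat\,\uC$ indexed by finite sets is the matrix model of $\fvs$ or $\Tvs$. So these two map to every other target with the same $k$.

\subsection{The orbifold construction}
From now on, $\cC$ is a target. Its identity extends uniquely to linear monoidal maps $\Sum:\Mat\,\cC\to\cC$ and $\Kar\,\cC\to\cC$. By uniqueness, they commute with linear monoidal maps between targets.

\begin{definition}
Let $q:Y\to\bar Y$ have $\pi$-finite fibers, and let $W$ be a $Y$-theory. The $\bar Y$-theory $q_!W$ is the composite
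\[
\bar Y\text{-}\Cob_n\longrightarrow\Fam\,\cC\longrightarrow\Mat\,\cC\xrightarrow{\ \Sum\ }\cC\ ,
\]
where the first map classifies $Y\text{-}\Cob_n$ with the labeling $W$. If $\bar Y$ is a point, this is the \emph{orbifold} $W/Y$.
\end{definition}

The \emph{direct sum} of theories $E_1,\dots,E_m$ is the orbifold of the $\{1,\dots,m\}$-theory $\bigsqcup M_i\mapsto\bigotimes E_i(M_i)$. The empty sum is denoted by $0$.

\begin{lemma}\label{lemrules}
The pushforward commutes with base change. It satisfies the projection formula $q_!(q^*\bar W\otimes W)\cong\bar W\otimes q_!W$ and the composition rule $(q'q)_!\cong q'_!q_!$. In particular, $W/Y$ is the direct sum of the orbifolds by the components of $Y$.
\end{lemma}

\begin{proof}
Base change holds for classifying maps. The projection formula holds because the product of families induces the tensor product of $\Fam\,\cC$, and $\Sum$ is monoidal. The two sides of the composition rule arise from one map to $\Mat\,\Mat\,\cC$ by composing with $\Sum\circ\mu$ and with $\Sum\circ\Mat(\Sum)$. Both of these extend the identity along the weak equivalence $\cC\to\Mat\,\Mat\,\cC$, so they agree. For the last claim, factor through $Y\to\pi_0Y$.
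\end{proof}

\begin{remark}
For $k=2$, $Y=BG$ and $\cC=\Tvs$, this is the orbifold of \cite{extofk}. The change to equivariant coefficients used there is our classifying map. The parallel section functor of \cite{swpar} is a monoidal functor on the groupoid-indexed part of $\Fam(\Tvs)$. It is the identity on $\Tvs$. On a top cell it is given by integration over homotopy fibers, so it depends only on the kernel. The proof of Proposition~\ref{proptarget}(a) works with groupoids throughout, and shows that these properties characterize $\Sum$.
\end{remark}

\section{Point operators, summands and descent}\label{seclocal}
Let $n\ge2$, and let $W$ be an $n$-dimensional $Y$-theory. For a closed $(n-1)$-manifold $\Sigma$ over $Y$, let $V(\Sigma)$ be the vector space of top cells from $W(\emptyset)$ to $W(\Sigma)$. For $\fvs$ and $\Tvs$, this is just $W(\Sigma)$.

Discs will be parametrized compatibly with the orientation. Let $M:f\to g$ be an $n$-dimensional bordism with disjoint interior discs $D_1,\dots,D_\ell$, and suppose that a map to $Y$ is given on their complement $M^\circ$. Then $M^\circ$ is a top cell $f\sqcup\bigsqcup\partial D_i\to g$. For $v_i\in V(\partial D_i)$ we define the \emph{insertion}
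\[
W(M;v_1,\dots,v_\ell)=W(M^\circ)\circ_{k-1}(1_{W(f)}\otimes v_1\otimes\dots\otimes v_\ell)\ .
\]
It is invariant under isotopies and homotopies relative to $\partial M$, if the $v_i$ are transported along. By the interchange law, insertion commutes with all $\circ_i$ and with $\otimes$. Moreover, insertions inside a larger disc $D$ can be replaced by the single vector $W(D;\dots)\in V(\partial D)$. In particular, discs with holes make $R_y=V(\Sph^{n-1},\mathrm{const}_y)$ a commutative algebra, the \emph{sphere algebra} at $y\in Y$.

For a pushforward $q_!W$, the vector space of $\Sigma$ consists of the sections of $V$ over the space of lifts on $\Sigma$. By \eqref{eqcomp}, the kernel of $(q_!W)(M;v_1,\dots,v_\ell)$ at a lift $x$ on $\partial M$ is
\begin{equation}\label{eqinsert}
\int_{\text{lifts $\psi$ on $M^\circ$ extending $x$}}W\bigl(M;v_1(\psi|_{\partial D_1}),\dots,v_\ell(\psi|_{\partial D_\ell})\bigr)\ .
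\end{equation}

\subsection{Summands}
Let $e$ be an idempotent section of $y\mapsto R_y$. Insert $e$ at one point of each component of a top cell. The positions do not matter, and repeated insertions in one component merge. This defines a semifunctor, hence a map to $\Kar\,\cC$, hence a $Y$-theory $W^e$. Its sphere algebras are $e_yR_y$. We call a theory \emph{indecomposable} if it is non-zero and not a direct sum of two non-zero theories.

\begin{proposition}\label{propsplit}
\begin{enumerate}
\item[(a)] Let $p:Y'\to Y$ be a finite covering, and $e$ an idempotent section for $p^*W$. Suppose that for each $y$, the $e_{y'}$ with $y'\in p^{-1}(y)$ are orthogonal and have sum $1$. Then $W\cong p_!\bigl((p^*W)^e\bigr)$.
\item[(b)] A theory is zero if and only if its sphere algebra is zero, and indecomposable if and only if this algebra is local. A decomposition into indecomposable theories is unique up to order and equivalence.
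\end{enumerate}
\end{proposition}

\begin{proof}
(a) For every top cell $M$ over $Y$, we have
\begin{equation}\label{eqpartition}
W(M)=\sum_{\text{lifts }\psi:M\to Y'}(p^*W)^e(M,\psi)\ ,
\end{equation}
where the right hand side refers to the semifunctor. To see this, insert $1=\sum e_{y'}$ at a point of each component. If $y'$ does not extend to a lift on that component, some loop moves it to $y''\ne y'$. Write $e_{y'}=e_{y'}^2$ and move one factor around the loop. This produces $e_{y'}e_{y''}=0$, so the term vanishes.

Consider the monoidal flagged category
\[
\Fam(\Kar\,\cC)\times_{\Fam(\cC^\flat)}\bigl(\Fam(*)\times\cC\bigr)\ ,
\]
where the second factor maps by constant labels. A lower cell consists of a cell $f$ of $\cC$, an iterated span, and idempotents $e_s$ on $f$ for $s\in S_f$, with the same data on the faces. A top cell consists of a top cell $\alpha$ of $\cC$, an iterated span, and parallel top cells $\alpha_s$ indexed by its apex. Let $\cN$ be the part where, for a cell and all its faces, the apex is a finite set, the $e_s$ are orthogonal with sum $1_f$, and $\sum\alpha_s=\alpha$.

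If $s$ and $t$ have different images in the apex of a common $i$-dimensional face, then the $\circ_i$-composite of their labels is zero. This is because the labels absorb orthogonal idempotents on that face. Hence $\cN$ is closed under composition. It is clearly closed under identities and $\otimes$.

Let $h:\cN\to\cC$ be the projection. It has a section given by one-point spans. It is also surjective on cells of every dimension $j$. Indeed, suppose we are given a $j$-boundary $b$ in $\cN$ and a cell $f$ with boundary $hb$. Take the apex $Q_b$, and label $(s,t)\in Q_b$ by $e_t\circ_{j-1}1_f\circ_{j-1}e_s$, where $1_f=f$ if $j=k$. For pairs $(s,t)\notin Q_b$ this expression vanishes by the interchange law, so the labels sum to $1_f$. For $j<k$ they are orthogonal idempotents.

Let $\Phi$ be the composite $\cN\to\Mat(\Kar\,\cC)\to\Mat\,\cC\to\cC$. The kernel of a top cell of $\cN$ is $(s,t)\mapsto e_t\alpha e_s$, which depends only on $\alpha$ and the boundary. Lemma~\ref{lemext}(b) gives $\Phi\simeq h$. By \eqref{eqpartition}, applied also to identity cells, the sets of lifts define a monoidal map $Y\text{-}\Cob_n\to\cN$. Its composites with $h$ and $\Phi$ are $W$ and $p_!((p^*W)^e)$.

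(b) The sphere algebra of $E=\bigoplus E_i$ is the product of those of the $E_i$. Together with (a), this proves the first two claims. For uniqueness it suffices to show $E_i\cong E^{e_i}$, where $e_i$ is the unit of the $i$-th factor.

Let $\cN'$ classify labeled families $\cA\to\cB$ together with a subfamily $\cA'\subset\cA$. It is a monoidal flagged category by the proof of Lemma~\ref{lemfam}. Restriction to $\cA'$ is a map $h:\cN'\to\Fam\,\cC$. It is surjective on all cells, and has the section given by $\cA'=\cA$. Define a semifunctor $\cN'\to\Mat\,\cC$ that forgets $\cA'$ on lower cells, and sends a top cell to the kernel of $\cA'$, extended by zero. By Lemma~\ref{lemext}(b), the resulting map $\cN'\to\cC$ is $\Sum\circ h$. Applied to $\{i\}\text{-}\Cob_n\subset\{1,\dots,m\}\text{-}\Cob_n$, this says $E^{e_i}\cong E_i$.
\end{proof}

\subsection{Descent}
Let $q:Y\to\bar Y$ have $(n-2)$-connected fibers; no finiteness is needed here. A \emph{monopole} $m$ is a map $D^n\to\bar Y$ with a lift $\partial m:\Sph^{n-1}\to Y$ on the boundary.

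\begin{definition}
A \emph{filling} of $W$ along $q$ is a section $m\mapsto u_m\in V(\partial m)$ over the space of monopoles with the following property. Let $D^n\to\bar Y$ be lifted outside $\ell\ge0$ disjoint interior discs, and let $m$ and $m_1,\dots,m_\ell$ be the outer and inner monopoles. Then
\begin{equation}\label{eqfill}
W(D^n;u_{m_1},\dots,u_{m_\ell})=u_m\ .
\end{equation}
\end{definition}

For a $\bar Y$-theory $\bar W$, the pullback $q^*\bar W$ has the \emph{canonical filling} $u_m=\bar W(D^n,m)$.

\begin{proposition}\label{propdescent}
Let $u$ be a filling of $W$ along $q$. Then there is a $\bar Y$-theory $\bar W$, unique up to equivalence, with an equivalence $q^*\bar W\cong W$ that takes the canonical filling to $u$.
\end{proposition}

\begin{proof}
Lifts along $q$ extend over cells of dimension at most $n-1$. Hence $Y\text{-}\Cob_n\to\bar Y\text{-}\Cob_n$ is surjective on lower cells, and we can use Lemma~\ref{lemext}(a). Let $M\to\bar Y$ be a top cell with a lift on $\partial M$. A \emph{puncturing} is an extension of the lift to the complement of finitely many interior discs. It exists as soon as we remove a disc from each component. We are forced to put
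\[
\bar W(M)=W(M;u_{m_1},\dots,u_{m_\ell})\ ,
\]
which proves uniqueness. Puncturings can be glued, and a lift on all of $M$ is a puncturing. They can also be transported along homotopies and diffeomorphisms without changing the value. So it only remains to show that the value is independent of the puncturing.

Take the handle decomposition of $M$ relative to $\partial M$ that comes from a triangulation. Each $(n-1)$-handle then meets two \emph{distinct} $n$-handles. After an isotopy, the discs of a puncturing lie inside $n$-handles. By \eqref{eqfill}, we may assume that they are exactly the $n$-handles.

Two such puncturings are homotopic on the handles of index at most $n-2$, because the fibers are $(n-2)$-connected. So we may assume that they agree there. We then pass from one to the other by changing the lift on one $(n-1)$-handle at a time. The union of that handle with its two $n$-handles is a disc, and the lift on the boundary of this disc does not change. By \eqref{eqfill}, the value does not change either.
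\end{proof}

\begin{example}\label{excocycle}
Write $B^nL$ for the Eilenberg-MacLane space $K(L,n)$. For $*\to B^n\CC^\times$, the space of monopoles is $\CC^\times$, and $u_m=m$ is a filling of the trivial theory. We obtain an invertible $B^n\CC^\times$-theory with values in the completion of $\uC$, and hence in any target. Its pullback along $\omega:Y\to B^n\CC^\times$ is denoted by $E_\omega$. On a closed manifold $\psi:M\to Y$, it takes the value $\langle\psi^*\omega,[M]\rangle$. For $k=1,2$ these theories are constructed in \cite{turaev,mwgerbe}.
\end{example}

\subsection{The Euler factor}
For $\lambda\in\CC^\times$, the \emph{Euler theory} $\Eu_\lambda:\Cob_n\to\uC$ sends a top cell $M:f\to g$ to $\lambda^{\chi(M)-\chi(g)}$. It respects all compositions by additivity of the Euler characteristic.

\begin{proposition}\label{propeuler}
Let $q:Y\to\bar Y$ be a map of connected spaces whose fiber $F$ is $\pi$-finite and $(n-2)$-connected, and put $\lambda=|F|$. Let $u$ be the canonical filling of $q^*\bar W$. Then $e=\lambda^{(-1)^n}u$ is an idempotent section for $q_!q^*\bar W$, and
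\[
(q_!q^*\bar W)^e\cong\bar W\otimes\Eu_\lambda\ .
\]
\end{proposition}

\begin{proof}
The projection formula identifies $q_!q^*\bar W$ with $\bar W\otimes q_!1$, and $u$ with the tensor product of the unit and the constant function $1$. So we may assume that $\bar W$ is trivial, and work in $\Mat\,\uC$.

For $j\le n-1$, the space of extensions of a lift over a $j$-cell is equivalent to $\Omega^jF$, which has cardinality $\lambda^{(-1)^j}$. Hence the extensions over a finite CW pair $(N,N')$ of relative dimension at most $n-1$ have cardinality $\lambda^{\chi(N,N')}$. A pair of pants is, up to homotopy, its outgoing sphere with one $(n-1)$-cell attached. So $e$ is idempotent. By \eqref{eqinsert}, the semifunctor $(q_!1)^e$ sends $M:f\to g$ to the constant kernel
\begin{equation}\label{eqconst}
\lambda^{\chi(M,\partial M)}=\lambda^{\chi(M)-\chi(g)}\cdot\lambda^{-\chi(f,\partial f)}\ .
\end{equation}
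We show that the second factor defines the trivial theory, by factoring it through a category that is weakly equivalent to a point.

Let $\cN\subset\Fam(*)^\flat$ be the part where the apex of every $j$-cell with $j<k$ is $(k-2-j)$-connected. A fiber product of two $m$-connected spaces over an $(m+1)$-connected space is $m$-connected. Hence $\cN$ is a monoidal subcategory, and $Q_b$ is $(k-1-j)$-connected for each of its $j$-boundaries $b$. So every boundary can be filled, for $j<k$ with the apex $Q_b$, and $\cN\to*$ is a weak equivalence.

For a $k$-boundary $b=(f,g)$ of $\cN$, the space $Q_{\partial f}$ is connected and $S_f$ is non-empty. So there is a unique constant kernel $\kappa_b$ whose integral over each fiber of $Q_b\to S_g$ is $1$. We claim that $b\mapsto\kappa_b$ is a semifunctor $\cN\to\Mat\,\uC$. Compatibility with $\otimes$ is clear, and the normalization is preserved by \eqref{eqcomp} and Fubini's theorem.

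It remains to see that composites of constant kernels are constant. Consider two $j$-boundaries $b,b'$ that are composable along an $i$-cell $a$, with composite $b''$, and the map
\[
w_j:Q_b\times_{S_a}Q_{b'}\longrightarrow Q_{b''}\qquad(i<j\le k)\ .
\]
The map $w_{i+1}$ is a base change of $S_a\to Q_{\partial a}$. The latter has a connected base and a $(k-2-i)$-connected fiber $H$. Further, $w_{j+1}$ is a base change of the diagonal of $w_j$. Inductively, all fibers of $w_j$ are equivalent to $\Omega^{j-1-i}H$, which is connected for $j<k$. In particular, all fibers of $w_k$ have the same cardinality. This proves the claim.

The space of lifts on a manifold of dimension $n-k+j$ is $(k-2-j)$-connected. So the classifying map of $q$ takes $\bar Y\text{-}\Cob_n$ to $\cN$. The pullback of $\kappa$ is the second factor in \eqref{eqconst}. Thus $(q_!1)^e\otimes\Eu_\lambda^{-1}$ factors monoidally through $\cN$, and is trivial.
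\end{proof}

\section{Dimensional reduction and its indecomposable summands}
Let $X$ be $\pi$-finite, $T$ a closed oriented $r$-manifold, and $Z$ an $(n+r)$-dimensional $X$-theory. We assume $k\le n$. If $Z$ is extended further, we first pass $k-n$ times to the endomorphisms of the unit. This retains all values on products with $T$, and by \eqref{eqhom} it commutes with orbifolds.

Following \cite{mw}, we define the $X^T$-theory $\Red_TZ$ as the pullback of $Z$ along
\[
-\times T:X^T\text{-}\Cob_n\longrightarrow X\text{-}\Cob_{n+r}\ .
\]
Let $(\Red_TZ)^P$ be its restriction to the component $X^T_P$ of $P:T\to X$. The argument of \cite{mw} now gives a first, coarse decomposition.

\begin{proposition}\label{propred}
There are canonical equivalences
\[
\Red_T\frac ZX\ \cong\ \frac{\Red_TZ}{X^T}\ \cong\bigoplus_{[P]\in\pi_0X^T}\frac{(\Red_TZ)^P}{X^T_P}\ .
\]
\end{proposition}

\begin{proof}
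Since $X^{M\times T}\simeq(X^T)^M$, the family $X^T\text{-}\Cob_n\to\Cob_n$ is the pullback of $X\text{-}\Cob_{n+r}\to\Cob_{n+r}$ along $-\times T$. So the first two theories have the same classifying map. The second equivalence is Lemma~\ref{lemrules}.
\end{proof}

To refine this, let $n\ge2$. Consider a $Y$-theory $W$, where $Y$ is connected and $\pi$-finite with base point $y$, and assume that $R=R_y$ is local. Let $\mathfrak m$ be its maximal ideal, and write $\pi_j=\pi_j(Y,y)$.

Evaluation on discs with constant boundary gives a homomorphism $c:\pi_n\to R^\times$. We have $R^\times=\CC^\times\times(1+\mathfrak m)$, and the second factor is uniquely divisible. So $c$ takes values in $\CC^\times$. Changing the map on a top cell by $s\in\pi_n$ inside a small disc multiplies the value of $W$ by $c(s)$. We call $y$ \emph{admissible} if $c=1$.

Suppose that $y$ is admissible. A disc with $\ell$ holes arises from its boundary by attaching $\ell$ arcs and one $n$-cell. Its value under $W$ therefore depends only on the boundary maps and the homotopy classes of the arcs. Using constant arcs, we see that $A_a=V(\Sph^{n-1},\varphi)$ depends only on the based class $a$ of $\varphi$, up to canonical isomorphism. We also obtain a graded associative algebra
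\[
A=\bigoplus_{a\in\pi_{n-1}}A_a
\]
with neutral component $R$, on which $\pi_1$ acts by automorphisms. A general disc with holes acts on each input by the class of its arc and then multiplies. Exchanging two holes shows that $A$ is commutative for $n\ge3$. For $n=2$ it gives the relation $vw=(a.w)v$, for $v\in A_a$, of a crossed algebra \cite{turaev}. In both cases $R$ is central.

Let $K\subset\pi_{n-1}$ be the set of degrees that contain a unit of $A$. It is a $\pi_1$-invariant subgroup.

\begin{lemma}\label{lemalg}
If $y$ is not admissible, then $W/Y\cong0$. If $y$ is admissible, the following hold.
\begin{enumerate}
\item[(a)] There is a canonical $\pi_1$-invariant splitting $A=\Lambda\oplus J$ into a twisted group algebra $\Lambda=\bigoplus_{a\in K}\Lambda_a$ and a nilpotent ideal $J$.
\item[(b)] Let $q:Y\to\bar Y$ have a connected fiber $F$ with $\pi_{n-1}F\to\pi_{n-1}$ injective. Then the sphere algebra of $q_!W$ is $(\bigoplus_{a\in\pi_{n-1}F}A_a)^{\pi_1F}$, with the product of $A$ multiplied by $\gamma=|\Omega^{n-1}F|/|\pi_{n-1}F|$.
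\item[(c)] If in addition $F$ is $(n-2)$-connected, then a filling along $q$ is the same as a $\pi_1$-equivariant homomorphism $u:\pi_{n-1}F\to A^\times$ with $u_a\in A_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $c(s)\ne1$. At any point of $Y^{\Sph^{n-1}}$, the constant homotopy changed by $s$ is a loop along which $V$ has monodromy $c(s)$. So $V$ has no non-zero sections, and $W/Y\cong0$ by Proposition~\ref{propsplit}(b).

(a) The group $U$ of homogeneous units is a central extension of $K$ by $R^\times$. Since $H^1$ and $H^2$ of $K$ with coefficients in $1+\mathfrak m$ vanish, $U/\CC^\times\to K$ has a unique splitting. Its preimage in $U$ spans a twisted group algebra $\Lambda$. The homogeneous non-units span an ideal $J$. It is complementary to $\Lambda$ because $A_a=R\Lambda_a$ for $a\in K$. Every homogeneous non-unit has a power in $\mathfrak m$, and is therefore nilpotent. So the regular trace vanishes on $J$, and $J$ is nilpotent.

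(b) The fibration $\Omega^{n-1}F\to F^{\Sph^{n-1}}\to F$ identifies the sections of $V$ with the stated invariants. Given a map from the outgoing sphere of a pair of pants to $F$, its extensions form a copy of $\Omega^{n-1}F$, by restriction to the first incoming sphere. Each component has cardinality $\gamma$. Now use \eqref{eqinsert}.

(c) The space of monopoles fibers over $Y$ with fiber $\Omega^{n-1}F$. So its sections are the $\pi_1$-equivariant families $(u_a)$. By the description of discs with holes above, \eqref{eqfill} says that $u$ is unital and multiplicative.
\end{proof}

We return to $\Red_TZ$. Let $Y'\to X^T$ be the covering by pairs $(P,\varepsilon)$, where $\varepsilon$ is a primitive idempotent in the sphere algebra of $\Red_TZ$ at $P$. The $Y'$-theory $W'=(\Red_TZ)^\varepsilon$ has local sphere algebras. So the preceding discussion applies to each component of $Y'$.

\begin{definition}
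A \emph{sector} is a triple $\sigma=(P,\varepsilon,\rho)$, where $(P,\varepsilon)\in Y'$ is admissible and $\rho$ is an isomorphism class of simple modules over its algebra $\Lambda$. The sectors form a finite covering of $X^T$. We denote the component of $\sigma$ by $Y_\sigma$, and call sectors in the same component \emph{isomorphic}. Let $q_\sigma:Y_\sigma\to\bar Y_\sigma$ be obtained by attaching $n$-cells along $K$ and then killing all homotopy groups of degree $\ge n$. Its fiber $F_\sigma$ is $(n-2)$-connected, with $\pi_{n-1}F_\sigma=K$.
\end{definition}

\begin{theorem}\label{thmmain}
Let $X$ be a $\pi$-finite space, $T$ a closed oriented $r$-manifold, $n\ge2$, and $Z$ an $(n+r)$-dimensional $X$-theory with values in any target. Then
\[
\Red_T\frac ZX\ \cong\ \bigoplus_{[\sigma]}\ \Eu_{\lambda_\sigma}\otimes\frac{Z_\sigma}{\bar Y_\sigma}\ ,
\]
where $\sigma=(P,\varepsilon,\rho)$ runs through the sectors up to isomorphism. This is the unique decomposition into indecomposable theories. Its terms are as follows.
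\begin{enumerate}
\item[(i)] For $n\ge3$, the module $\rho$ is a character and $\lambda_\sigma=|F_\sigma|$. The theory $Z_\sigma$ is the descent of $(\Red_TZ)^\varepsilon$ along $q_\sigma$ for the filling determined by $u_a\in\Lambda_a$ and $\rho(u_a)=1$.
\item[(ii)] For $n=2$, we have $\lambda_\sigma=\pm|F_\sigma|\dim\rho$. The theory $Z_\sigma$ is a descent of $(\Red_TZ)^\varepsilon\otimes E_\beta^{-1}$ along $q_\sigma$, where $\beta$ is the class of the projective action of $\pi_1Y_\sigma$ on $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{propred}, Proposition~\ref{propsplit}(a) and Lemma~\ref{lemrules}, the left hand side is $W'/Y'$. This is a sum over the components of $Y'$, and the inadmissible ones contribute zero. So let $Y$ be an admissible component, and $W$ the restriction of $W'$ to it.

\emph{The splitting.} Let $q:Y\to Y_0$ kill $K$ and the homotopy groups of degree $\ge n$, and let $F$ be its fiber. The group $\pi_1F$ is trivial for $n\ge3$. For $n=2$ it is $K$, acting on $\Lambda$ by conjugation. In both cases $\Lambda^{\pi_1F}$ is the center of $\Lambda$. By Lemma~\ref{lemalg}, the primitive idempotents in the sphere algebra of $q_!W$ are therefore the elements $e=e_\rho/\gamma$, where $e_\rho\in\Lambda$ is the central idempotent of $\rho$.

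These idempotents form a covering of $Y_0$. Its pullback to $Y$ is the covering by sectors. Hence its components are the $\bar Y_\sigma$, and $F_\sigma=F$. Proposition~\ref{propsplit}(a) and Lemma~\ref{lemrules} give
\begin{equation}\label{eqsplit}
\frac WY\ \cong\ \bigoplus_{[\sigma]\text{ over }Y}\frac{(q_{\sigma!}W)^e}{\bar Y_\sigma}\ .
\end{equation}

\emph{Indecomposability.} The theory $(q_{\sigma!}W)^e$ has local sphere algebras, and $\pi_n\bar Y_\sigma=0$. So Lemma~\ref{lemalg}(b), applied to $\bar Y_\sigma\to*$, shows that each summand in \eqref{eqsplit} has a non-zero sphere algebra. Applied to $Y\to*$, it shows that the sphere algebra of $W/Y$ is isomorphic to $A^{\pi_1}=\Lambda^{\pi_1}\oplus J^{\pi_1}$. This algebra has one primitive idempotent for each $\pi_1$-orbit of simple $\Lambda$-modules. That is exactly the number of summands in \eqref{eqsplit}. So every summand has a local sphere algebra. Proposition~\ref{propsplit}(b) now gives indecomposability and uniqueness.

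By the projection formula, it remains to prove $(q_{\sigma!}W)^e\cong Z_\sigma\otimes\Eu_{\lambda_\sigma}$.

\emph{The case $n\ge3$.} Here $\Lambda$ is commutative, so $\rho$ is a character. The elements $u_a$ in (i) are multiplicative, and equivariant under the stabilizer $\pi_1Y_\sigma$ of $\rho$. By Lemma~\ref{lemalg}(c) and Proposition~\ref{propdescent}, they define $Z_\sigma$ with $q_\sigma^*Z_\sigma\cong W$. Moreover,
\[
e=\frac1{\gamma|K|}\sum_{a\in K}u_a=|\Omega^{n-1}F|^{-1}u=|F|^{(-1)^n}u\ .
\]
So Proposition~\ref{propeuler} applies.

\emph{The case $n=2$.} The stabilizer $H=\pi_1Y_\sigma$ of $\rho$ acts on $e_\rho\Lambda=\End(\rho)$. This gives a map $H\to\mathrm{PGL}(\rho)$. Pulling back $\mathrm{GL}(\rho)$ yields a central extension of $H$, and hence a twisted group algebra $\Lambda'$. The map $v\mapsto(a,\rho(v))$, for $0\ne v\in\Lambda_a$, identifies $\Lambda$ with the part of $\Lambda'$ of degree in $K$. This identification is equivariant if $H$ acts on $\Lambda'$ by conjugation.

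Let $\beta\in H^2(H;\CC^\times)$ be the class for which the graded algebra of $E_\beta$ is $\Lambda'$ \cite{turaev}. The graded algebra of $W\otimes E_\beta^{-1}$ has the components $A_a\otimes(\Lambda'_a)^*$. The canonical elements of $\Lambda_a\otimes\Lambda_a^*$, for $a\in K$, are multiplicative and $H$-equivariant. They define $Z_\sigma$ with $W\cong q_\sigma^*Z_\sigma\otimes E_\beta$. This equivalence matches $\Lambda\subset A$ with $\Lambda\subset\Lambda'$. By the projection formula,
\[
(q_{\sigma!}W)^e\cong Z_\sigma\otimes I\ ,\qquad I=(q_{\sigma!}E_\beta)^e\ .
\]

Since $k\le2$, we may compute $I$ in $\fvs$ or $\Tvs$. It is a theory over $\bar Y_\sigma=B(H/K)$. As in Lemma~\ref{lemalg}(b), its graded algebra is $(e_\rho\Lambda')^K$, with the product multiplied by $\gamma$. The map $(h,\varphi)\mapsto\varphi\otimes hK$ induces an isomorphism
\[
e_\rho\Lambda'\cong\End(\rho)\otimes\CC[H/K]\ ,
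\]
because it is surjective and both sides have dimension $(\dim\rho)^2$ in each degree of $H/K$. The $K$-invariants are $\CC[H/K]$. So the elements $hK/\gamma$ form a filling along $B(H/K)\to*$, and $I$ is the pullback of a theory with sphere algebra $\CC$.

Two-dimensional theories are classified by commutative Frobenius algebras for $k=1$, and by separable symmetric Frobenius algebras up to Morita equivalence for $k=2$ \cite{sp}. Hence this theory is an Euler theory $\Eu_\lambda$. By \eqref{eqinsert}, its value on the sphere is $|F|$ times the coefficient of $1$ in $e$:
\[
\lambda^2=|F|\,\frac{(\dim\rho)^2}{\gamma|K|}=(|F|\dim\rho)^2\ .\qedhere
\]
\end{proof}

For $X=BG$, the components of $X^T$ are the spaces $B\Aut(P)$. If $n\ge3$, then $\pi_{n-1}=\pi_n=0$, so a sector is just a pair $(P,\varepsilon)$.

\begin{corollary}\label{corgroup}
For a finite group $G$ and $n\ge3$, the decomposition into indecomposable theories is
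\[
\Red_T\frac ZG\ \cong\ \bigoplus_{[P,\varepsilon]}\frac{(\Red_TZ)^{P,\varepsilon}}{\Aut(P,\varepsilon)}\ ,
\]
where $\Aut(P,\varepsilon)\subset\Aut(P)$ is the stabilizer of $\varepsilon$. In particular, the summand of $P$ in \eqref{eqmw} is indecomposable if and only if the primitive idempotents of $Z(\Sph^{n-1}\times T,P)$ form a single $\Aut(P)$-orbit.
\end{corollary}

\section{Application to higher Dijkgraaf-Witten theories}
In this section, $\cC$ is a target whose scalars, i.e.\ the top cells parallel to the identity of the unit, are $\CC$. Such targets exist for every $k$ by Proposition~\ref{proptarget}(b). For a $\pi$-finite space $X$ and $\omega:X\to B^{n+r}\CC^\times$, put $\DW_X^\omega=E_\omega/X$. Integration over $T$ is a map $\tau:(B^{n+r}\CC^\times)^T\to B^n\CC^\times$. It defines the transgression $\tau\omega:X^T\to B^n\CC^\times$. The following statement appears in \cite{mw} for $k=2$ and $X=BG$.

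\begin{proposition}\label{proptrans}
For $n\ge2$ we have $\Red_TE_\omega\cong E_{\tau\omega}$, and hence $\Red_T\DW_X^\omega\cong\DW_{X^T}^{\tau\omega}$.
\end{proposition}

\begin{proof}
For the first claim, it suffices to treat the identity of $B^{n+r}\CC^\times$. The space $Y=(B^{n+r}\CC^\times)^T$ is $(n-1)$-connected, and both theories become trivial along $*\to Y$. By Proposition~\ref{propdescent}, they are determined by their canonical fillings. These are their values on maps $\Sph^n\to Y$. For both theories, this value is the evaluation of the adjoint class on $[\Sph^n\times T]$. The second claim follows from Proposition~\ref{propred}.
\end{proof}

Let $n\ge3$, and let $F_P$ be the $(n-2)$-connected cover of $X^T_P$. Consider the fiber over $\tau\omega|_{F_P}$ of the inclusion of constant maps $B^n\CC^\times\to(B^n\CC^\times)^{F_P}$. It is discrete, and its points are the classes of trivializations of $\tau\omega|_{F_P}$. It is either empty or a torsor over $\operatorname{Hom}(\pi_{n-1}F_P,\CC^\times)$. These sets form a covering $\mathcal Y$ of the Postnikov $(n-2)$-type of $X^T$. By construction, $\mathcal Y$ comes with a map $\nu:\mathcal Y\to B^n\CC^\times$, whose pullback to the corresponding covering of $X^T$ is identified with $\tau\omega$.

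\begin{theorem}\label{thmdw}
For $n\ge3$, the decomposition of the reduction into indecomposable theories is
\[
\Red_T\DW_X^\omega\ \cong\bigoplus_{\sigma\in\pi_0\mathcal Y}\Eu_{|F_P|}\otimes\DW^{\nu}_{\mathcal Y_\sigma}\ ,
\]
where $\sigma$ lies over $P$. Each $\mathcal Y_\sigma$ is a connected $(n-2)$-type. For $n=3$ it is thus the classifying space of a finite group.
\end{theorem}

\begin{proof}
For $E_{\tau\omega}$ we have $R=\CC$, $K=\pi_{n-1}$ and $A=\Lambda$, and $c$ is the evaluation of $\tau\omega$ on $\pi_n$. Since $n\ge3$, the Hurewicz map $\pi_nF_P\to H_nF_P$ is surjective. So $P$ is admissible exactly when $\tau\omega|_{F_P}$ can be trivialized.

A trivialization identifies $E_{\tau\omega}$ with a pullback of $E_\nu$. This gives a filling $u$, and hence a character $\rho$ with $\rho(u_a)=1$. Changing the trivialization by a character of $K$ multiplies $u$ by that character or its inverse, depending on conventions. So trivializations correspond bijectively, and $\pi_1$-equivariantly, to the sectors over $P$. Thus $\bar Y_\sigma=\mathcal Y_\sigma$, and $Z_\sigma\cong E_\nu$ by the uniqueness in Proposition~\ref{propdescent}. Now apply Theorem~\ref{thmmain}.
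\end{proof}

\begin{example}\label{excy}
Let $L$ be a finite abelian group, and let $\omega\in H^4(B^2L;\CC^\times)$ correspond to a quadratic form with bicharacter $b$. For $T=\Sph^1$, the space $(B^2L)^T\simeq B^2L\times BL$ is connected. So Proposition~\ref{propred} gives a single summand. The mixed K\"unneth component of $\tau\omega$ is $b$. Hence $\pi_1=L$ acts on the set $\widehat L$ of trivializations by translation along $b:L\to\widehat L$. If $L_0$ is the radical of $b$, the reduction therefore has exactly $|L_0|$ indecomposable summands. Each is the product of $\Eu_{|L|}$ with a twisted three-dimensional Dijkgraaf-Witten theory for the group $L_0$.
\end{example}

The same mechanism applies when a trivially acting symmetry is coupled to an arbitrary theory.

\begin{corollary}\label{cortrivial}
Let $n\ge3$, and let $q:Y\to Y_0$ be a map of $\pi$-finite spaces with fiber $B^{n-1}L$ and Postnikov class $\kappa\in H^n(Y_0;L)$, with local coefficients. Let $\widehat Y\to Y_0$ be the covering by the characters $\rho$ of $L$. Then every $n$-dimensional $Y_0$-theory $W$ satisfies
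\[
\frac{q^*W}{Y}\ \cong\ \Eu_\lambda\otimes\frac{W\otimes E_{\rho(\kappa)}}{\widehat Y}\ ,\qquad\lambda=|L|^{(-1)^{n-1}}\ .
\]
\end{corollary}

\begin{proof}
Let $(u_a)_{a\in L}$ be the canonical filling of $q^*W$. By \eqref{eqinsert}, these elements multiply in the sphere algebra of $q_!q^*W$ as in the group algebra of $L$. The canonical trivialization of $q^*\kappa$ identifies the pullbacks of $W\otimes E_{\rho(\kappa)}$ and $W$ to $Y\times_{Y_0}\widehat Y$. Since $\kappa$ is the obstruction to lifting, the resulting filling is $\rho(a)u_a$. The idempotents $|L|^{-1}\sum_a\rho(a)u_a$ are orthogonal and have sum $1$. Now apply Propositions~\ref{propsplit}(a) and~\ref{propeuler}, and Lemma~\ref{lemrules}.
\end{proof}

Take $n=3$ and $Y_0=BG$, with $G$ acting trivially on $L$. The right hand side is then the sum over $\rho\in\widehat L$ of the $G$-orbifolds with discrete torsion $\rho(\kappa)$, up to an Euler factor that equals $1$ on closed manifolds. This is the conjecture \cite[(4.3)]{prsv} for topological theories. Its version for non-topological theories lies outside our framework.

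\begin{remark}
For $X=BG$, $T=\Sph^1$ and $k=n$, Proposition~\ref{proptrans} gives an equivalence of fully extended theories
\[
\Red_{\Sph^1}\DW_G^\omega\ \cong\bigoplus_{[g]\in G/G}\DW_{\mathsf C(g)}^{\tau\omega|_{\mathsf C(g)}}\ ,
\]
where $\mathsf C(g)$ is the centralizer of $g$. By Theorem~\ref{thmdw}, its summands are indecomposable for $n\ge3$. This equivalence is the one assumed in the closing remark of \cite{mw}. By \eqref{eqtight}, the morphisms from the unit to its value on the point form the product over $[g]$ of the higher categories of $\tau\omega$-twisted representations of $\mathsf C(g)$. That is the right hand side of \cite[Conjecture~1.2]{ktz}. We do not address the comparison of the value on the circle with a particular model of the higher Drinfeld center.
\end{remark}

\end{document}
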